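\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{Tr}

\title{A short proof of the uniqueness of flows of $BV$ vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that a $BV$ vector field on the torus with divergence in
$L^1$ has at most one nearly incompressible flow. The derivative of the field is
not split into absolutely continuous and singular parts, and no regularization
kernel is optimized. One weak limit reduces the problem to the fact that a
bounded solution of $h'=-ah-c$ on the real line is constant. A complement to the
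argument removes the assumption on the divergence.
\end{abstract}

\section{Introduction and statement of the main result}

Since the work of DiPerna and Lions \cite{DPL}, it has been known that the
equation
\begin{equation}\label{ode}
\dot\gamma(t)=b(\gamma(t))
\end{equation}
can be well posed for fields $b$ that are far from Lipschitz, provided one solves
it for almost all initial points at once and forbids the trajectories to
concentrate. We consider a time-independent integrable field on the torus
$\T^N=\R^N/\mathbb{Z}^N$ and denote Lebesgue measure by $\lambda$. Our notion of
solution is that of Hauray and Le~Bris \cite{HLB}.

\begin{definition}[Almost everywhere, nearly incompressible flows]\label{def:flow}
A measurable map $(t,x)\mapsto X_t(x)$ from $\R\times\T^N$ to $\T^N$ is an a.e.\
flow of $b$ if:
\begin{itemize}
\item[(i)] for almost every $x$, the curve $t\mapsto X_t(x)$ is a locally
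absolutely continuous solution of \eqref{ode} with $X_0(x)=x$;
\item[(ii)] for every $T>0$ there is a constant $C(T)$ such that
\[
C(T)^{-1}\lambda\le (X_t)_\#\lambda\le C(T)\,\lambda
\qquad\text{whenever } |t|\le T;
\]
\item[(iii)] for all $s,t\in\R$, one has $X_t\circ X_s=X_{t+s}$ almost everywhere.
\end{itemize}
Two flows are identified if they have the same trajectory for almost every $x$.
\end{definition}

Let us recall what is known. The Sobolev case is treated in \cite{DPL}. After
partial results of Lions \cite{Lio} and Bouchut \cite{Bou}, Ambrosio \cite{Amb}
settled the $BV$ case by means of anisotropic kernels and Alberti's rank-one
theorem \cite{Alb}. Lerner \cite{Ler} gave a variant with a position-dependent
kernel. Hauray and Le~Bris \cite{HLB} combined that kernel with a doubling of
variables from \cite{HLL}, and so dispensed with the transport equation. The
quantitative method of Crippa and De~Lellis \cite{CDL} was extended to $BV$
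fields by Nguyen \cite{Ngu}, using much harder analysis. Nearly incompressible
$BV$ fields with singular divergence were treated by Bianchini and Bonicatto
\cite{BB}; see also \cite{ABRV}.

The simplest proof we know of is the version of Ambrosio's argument in which the
rank-one theorem is replaced by a lemma, also due to Alberti:
\begin{equation}\label{alberti}
\inf\Big\{\int|Mz\cdot\nabla\chi(z)|\,dz\;:\;\chi\in C_c^\infty(\R^N),\
\chi\ge0,\ \int\chi=1\Big\}=|\tr M|
\end{equation}
for every matrix $M$ (see \cite{Amb08,Cri} and the last remark of \cite{HLB}).
In that proof one mollifies a solution of the transport equation and splits the
difference quotients of $b$ according to $Db=D^ab+D^sb$. The first part of the
commutator is shown to vanish as in \cite{DPL}. The second is bounded by a
quantity that depends on the kernel, and this bound is minimized point by point
with \eqref{alberti}. The resulting renormalization property gives uniqueness for
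the partial differential equation, which is then transferred to the flow.

\subsection{Main result}

Our purpose is to prove the theorem of \cite{HLB} with no splitting of $Db$, no
commutator estimate, no choice of kernel and no renormalization.

\begin{theorem}\label{thm:1}
A field $b\in BV(\T^N;\R^N)$ with $\diver b\in L^1(\T^N)$ has at most one a.e.\
flow. More generally, any two measurable maps satisfying (i) and the upper bound
in (ii) coincide.
\end{theorem}

The complete proof is Section~\ref{sec:1}. All that it needs about $b$ is that
$Db$ is a finite measure with integrable trace, and it relies only on basic
measure theory. Its first three steps hold for every $BV$ field, and they also
give the following stronger form of the first assertion.

\begin{theorem}\label{thm:2}
Every field $b\in BV(\T^N;\R^N)$ has at most one a.e.\ flow.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:2}, proved in Section~\ref{sec:2}, is not needed for
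Theorem~\ref{thm:1}. Its statement falls within the theory of \cite{BB}, and the
point here is the brevity of the proof. That theory goes much further: it does not
presuppose an invertible flow, and it gives existence, which we do not address.
\end{remark}

\subsection{Main idea of the proof}

Let $v$ and $w$ be bounded densities carried by two flows of $b$. Uniqueness
follows quickly from the identity
\[
\partial_t(vw)+\diver(b\,vw)=-vw\,\diver b,
\]
which is obvious for smooth functions. To prove it, we evaluate $v$ at $x$ and $w$
at $x+\ep z$, and let $\ep\to0$ while keeping $z$ as a variable. Write
$Db=M|Db|$. After integration in time, the left-hand side turns out to be a
measure $c\,|Db|$, and the limiting correlation $f(x,z)$ of the two densities
satisfies
\[
-\diver_z\big(f(x,z)\,M(x)z\big)=c(x).
\]
Here $f$ is bounded and $c$ does not depend on $z$. Along the curves
$r\mapsto e^{rM(x)}z$, this is a scalar linear equation with constant
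coefficients, whose bounded solutions are constant. Hence $c=-f\tr M$. It makes
no difference whether $x$ is a regular or a singular point of $Db$.

Several ideas are borrowed. The second variable comes from \cite{HLL,HLB}. That
the limit does not depend on the kernel is the starting point of \cite{Bou,Amb}.
De~Rosa and Inversi \cite{DRI}, for the Euler equations, also pass to the limit
before choosing the kernel, which they then optimize. Lemma~\ref{lem} below is a
dual form of \eqref{alberti}, whose proof likewise uses the group $e^{rM}$. The
passage from densities to flows at the end is standard; see \cite{Amb,Rud}. Our
contribution is to solve the limit equation instead of estimating its terms. This
treats all of $Db$ at once and gives an exact formula, \eqref{key} below. Bounds on
such defect measures in terms of $|\diver b|$ go back to \cite{ADM}. The formula
also gives a sign, on which Theorem~\ref{thm:2} rests.

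\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

Let $X$ and $Y$ satisfy (i) and the upper bound in (ii). After changes on null
sets, we may assume that $X$, $Y$ and $b$ are Borel. Replacing $b$ by $-b$
reverses time, so we consider only nonnegative times. Integrals in $x$ and $y$
are over $\T^N$, and integrals in $z$ are over $\R^N$.

Given bounded Borel functions $\alpha,\beta$ on $\T^N$, define $v_t$ and $w_t$ by
\[
v_t\,\lambda=(X_t)_\#(\alpha\lambda),\qquad w_t\,\lambda=(Y_t)_\#(\beta\lambda).
\]
We choose versions that are Borel in $(t,x)$ and bounded everywhere on bounded
time intervals, for instance the upper limits of the averages over the balls
$B(x,1/n)$. Fix $0\le s<t$ and set
\[
G(x,y)=\int_s^t v_\tau(x)\,w_\tau(y)\,d\tau .
\]
Our aim is to compute the distribution $D$ on $\T^N$ given by
\begin{equation}\label{defD}
\langle D,\psi\rangle=\int\psi\,(v_tw_t-v_sw_s)\,dx
-\int G(x,x)\,b(x)\cdot\nabla\psi(x)\,dx .
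\end{equation}
The assumption on $\diver b$ is used only in Step~4.

\medskip
\noindent\textbf{Step 1: The second variable}

For a smooth function $\Psi$ on $\T^N\times\T^N$, differentiate
$\Psi(X_\tau(x),Y_\tau(y))$ in $\tau$ and integrate against
$\alpha(x)\beta(y)\,dx\,dy\,d\tau$. This gives
\[
\Big[\iint\Psi(x,y)\,v_\tau(x)w_\tau(y)\,dx\,dy\Big]_{\tau=s}^{\tau=t}
=\iint\big(b(x)\cdot\nabla_x\Psi+b(y)\cdot\nabla_y\Psi\big)\,G(x,y)\,dx\,dy .
\]
Let $\psi\in C^\infty(\T^N)$ and $\chi\in C_c^\infty(\R^N)$. We take for $\Psi$
the periodization in $y$ of $\psi(x)\,\ep^{-N}\chi((y-x)/\ep)$, and put
$y=x+\ep z$:
\begin{multline}\label{double}
\Big[\iint\psi(x)\chi(z)\,v_\tau(x)w_\tau(x+\ep z)\,dx\,dz\Big]_{\tau=s}^{\tau=t}
-\iint\chi(z)\,G(x,x+\ep z)\,b(x)\cdot\nabla\psi(x)\,dx\,dz\\
=\iint\psi(x)\,G(x,x+\ep z)\,\frac{b(x+\ep z)-b(x)}{\ep}\cdot\nabla\chi(z)\,dx\,dz .
\end{multline}
Translations are continuous in $L^1$ and the densities are bounded. Therefore, for
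every $g\in L^1(\T^N)$,
\begin{equation}\label{transl}
\int g(x)\,G(x+p,x+q)\,dx\longrightarrow\int g(x)\,G(x,x)\,dx
\qquad\text{as } p,q\to0,
\end{equation}
and the left-hand side of \eqref{double} tends to
$\langle D,\psi\rangle\int\chi$ as $\ep\to0$.

\medskip
\noindent\textbf{Step 2: A weak limit}

Write $Db=M\mu$, where $\mu=|Db|$ and $M$ is a bounded Borel matrix field, so that
$\diver b=(\tr M)\,\mu$. For $p\in\R^N$ and bounded Borel $g$,
\[
\int g(x)\,\big(b(x+p)-b(x)\big)\,dx
=\int\Big(\int_0^1g(x-\theta p)\,d\theta\Big)M(x)p\;d\mu(x).
\]
Indeed, for smooth $g$ this is an integration by parts, and both sides are
integrals of $g$ against finite measures. We apply this for each $z$, with
$p=\ep z$. Since $\psi(x-\theta\ep z)=\psi(x)+O(\ep)$ for $z$ in the support of
$\chi$, the right-hand side of \eqref{double} equals
\[
\iint\psi(x)\,f_\ep(x,z)\,M(x)z\cdot\nabla\chi(z)\,dz\,d\mu(x)+O(\ep),
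\]
where
\[
f_\ep(x,z)=\int_0^1G\big(x-\theta\ep z,\;x+(1-\theta)\ep z\big)\,d\theta .
\]
The functions $f_\ep$ are uniformly bounded and depend neither on $\psi$ nor on
$\chi$. Along a sequence $\ep\to0$, they converge weakly-$*$ in
$L^\infty(\mu\otimes dz)$ to a bounded Borel function $f$. Thus, for all $\psi$
and $\chi$,
\begin{equation}\label{limit}
\langle D,\psi\rangle\int\chi
=\int\psi(x)\Big(\int f(x,z)\,M(x)z\cdot\nabla\chi(z)\,dz\Big)d\mu(x).
\end{equation}

\medskip
\noindent\textbf{Step 3: A Liouville property}

Fix any $\chi_0\in C_c^\infty(\R^N)$ with $\chi_0\ge0$ and $\int\chi_0=1$.

\begin{lemma}\label{lem}
Let $A$ be a real $N\times N$ matrix, $\phi\in L^\infty(\R^N)$ and $c\in\R$. If
\[
\int\phi(z)\,Az\cdot\nabla\chi(z)\,dz=c\int\chi
\qquad\text{for all }\chi\in C_c^\infty(\R^N),
\]
then $c=-\tr A\int\phi\,\chi_0$.
\end{lemma}

\begin{proof}
Let $a=\tr A$. For $r\in\R$, the function $\chi_r(z)=e^{-ar}\chi_0(e^{-rA}z)$ is
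nonnegative, has integral one, and satisfies
$\partial_r\chi_r=-a\chi_r-Az\cdot\nabla\chi_r$. Hence $h(r)=\int\phi\,\chi_r$ is
bounded on $\R$ and solves $h'=-ah-c$. Then $h'(r)=h'(0)e^{-ar}$, and boundedness
forces $h'(0)=0$. This means that $c=-ah(0)$.
\end{proof}

Taking $\chi=\chi_0$ in \eqref{limit} shows that $D=c\,\mu$ for a bounded Borel
function $c$. For any other $\chi$, \eqref{limit} then says that
\[
\int f(x,z)\,M(x)z\cdot\nabla\chi(z)\,dz=c(x)\int\chi
\qquad\text{for $\mu$-a.e.\ } x .
\]
The exceptional set can be chosen independent of $\chi$, because the test
functions supported in a given ball are separable for the $C^1$ norm. At every
other point $x$, Lemma~\ref{lem} applies to $A=M(x)$ and $\phi=f(x,\cdot)$. We
obtain the identity of measures
\begin{equation}\label{key}
D=-F\,\diver b,\qquad\text{where } F(x)=\int f(x,z)\,\chi_0(z)\,dz .
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion}

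Assume now that $\diver b\in L^1$. By the definition of $f$ and by \eqref{transl},
\[
\int F\,\diver b\,dx
=\lim_{\ep\to0}\iint f_\ep(x,z)\,\chi_0(z)\,\diver b(x)\,dx\,dz
=\int G(x,x)\,\diver b(x)\,dx .
\]
Testing \eqref{key} with $\psi=1$, for $s=0$, therefore gives
\begin{equation}\label{product}
\int v_tw_t\,dx-\int\alpha\beta\,dx=-\int_0^t\!\!\int v_\tau w_\tau\,\diver b\,dx\,d\tau .
\end{equation}
Let $u_t$ be the density of $(X_t)_\#(\beta\lambda)-(Y_t)_\#(\beta\lambda)$.
Subtract \eqref{product} from the same identity written for the pair $(X,X)$.
Since $\int v_\tau g\,dx=\int\alpha\,g(X_\tau)\,dx$ for all $g\in L^1$, and $\alpha$
is arbitrary, we find that for every $t$,
\begin{equation}\label{along}
u_t(X_t(x))=-\int_0^tu_\tau(X_\tau(x))\,\diver b(X_\tau(x))\,d\tau
\qquad\text{for a.e.\ } x .
\end{equation}
Call $k(t,x)$ the right-hand side. By the upper bound in (ii) and Fubini's theorem,
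for almost every $x$ the function $t\mapsto\diver b(X_t(x))$ is locally integrable,
and $k(\cdot,x)$ is a locally absolutely continuous solution of
\[
\partial_tk=-k\,\diver b(X_t(x)),\qquad k(0,x)=0 .
\]
So $k(\cdot,x)=0$, and \eqref{along} gives $u_t(X_t)=0$ almost everywhere, for every
$t$. Exchanging $X$ and $Y$ gives $u_t(Y_t)=0$ as well. Consequently
\[
\int u_t^2\,dx=\int\beta\,\big(u_t(X_t)-u_t(Y_t)\big)\,dx=0 .
\]
Thus $\int\beta\,(\varphi(X_t)-\varphi(Y_t))\,dx=0$ for every continuous $\varphi$
and every bounded $\beta$, that is, $\varphi(X_t)=\varphi(Y_t)$ almost everywhere.
The choices $\varphi(x)=e^{2\pi ix_j}$, $1\le j\le N$, show that $X_t=Y_t$ almost
everywhere. It remains to take $t$ rational and to use the continuity of the
trajectories. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

Let $X$ and $Y$ be a.e.\ flows of $b\in BV$, and fix $T>0$. We write
$D^{s,t}_{\alpha,\beta}$ for the distribution \eqref{defD}, which is a measure by
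\eqref{key}, and $\|\cdot\|$ for the total variation norm. The idea is to read the
density of $Y$ along the trajectories of $X$. Its variation already accounts for
the whole mass of $D^{0,T}_{1,1}$, and nothing is left for a passage from one
trajectory of $Y$ to another.

\medskip
\noindent\textbf{Step 1: The sign of $D$}

Write $\diver b=\sigma\,|\diver b|$, with $\sigma$ Borel and equal to $\pm1$. If
$\alpha,\beta\ge0$, then $f_\ep\ge0$, so $F\ge0$ and \eqref{key} gives
\[
\|D^{s,t}_{\alpha,\beta}\|=-\int\sigma\,dD^{s,t}_{\alpha,\beta}.
\]
The right-hand side is bilinear in $(\alpha,\beta)$ and additive with respect to the
interval $[s,t]$. Hence $m(s,t)=\|D^{s,t}_{1,1}\|$ is additive. Moreover, if
$|\alpha|,|\beta|\le1$, splitting both functions into positive and negative parts
yields
\begin{equation}\label{domination}
\|D^{s,t}_{\alpha,\beta}\|\le\|D^{s,t}_{|\alpha|,|\beta|}\|\le m(s,t).
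\end{equation}

Let $\rho_t$ be the density of $(Y_t)_\#\lambda$, and set $R_t=\rho_t\circ X_t$ and
$Z_t=Y_{-t}\circ X_t$. By (ii), $R_t\ge\delta$ almost everywhere for $0\le t\le T$,
with some $\delta>0$. By (iii), $w_t=\rho_t\,(\beta\circ Y_{-t})$, so that
$w_t(X_t)=R_t\,\beta(Z_t)$ almost everywhere. We test $D^{s,t}_{\alpha,\beta}$ with
$\psi=1$ and take the supremum over $|\alpha|\le1$. Then \eqref{domination} gives
\begin{equation}\label{variation}
\|R_t\,\beta(Z_t)-R_s\,\beta(Z_s)\|_{L^1}\le m(s,t)
\qquad\text{whenever } |\beta|\le1 .
\end{equation}

\medskip
\noindent\textbf{Step 2: The variation of $R$}

Let $t_i=iT/n$ and $V_n=\sum_{i<n}\|R_{t_{i+1}}-R_{t_i}\|_{L^1}$. We claim that
\begin{equation}\label{saturation}
m(0,T)\le\liminf_{n\to\infty}V_n .
\end{equation}
For smooth $\psi$ with $|\psi|\le1$, the definition \eqref{defD} reads
\[
\langle D^{0,T}_{1,1},\psi\rangle
=\int\Big(\psi(X_T)R_T-\psi R_0-\int_0^TR_\tau\,\partial_\tau[\psi(X_\tau)]\,d\tau\Big)dx .
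\]
In the time integral, replace $R_\tau$ by $R_{t_i}$ on each $[t_i,t_{i+1})$. By
\eqref{variation} with $\beta=1$, this changes $R$ by at most $m(0,T)\,T/n$ in
$L^1((0,T)\times\T^N)$. As $R$ is bounded and $\partial_\tau[\psi(X_\tau)]$ is
integrable, the error tends to zero. After the replacement, summation by parts turns
the expression into
\[
\sum_{i<n}\int\psi(X_{t_{i+1}})\,(R_{t_{i+1}}-R_{t_i})\,dx\le V_n .
\]
Letting $n\to\infty$ and taking the supremum over $\psi$ proves \eqref{saturation}.

\medskip
\noindent\textbf{Step 3: Conclusion}

Let $\beta$ take only the values $\pm1$. Since
$R_t+R_s\ge|R_t-R_s|+2\delta$ for $0\le s<t\le T$, we have
\[
|R_t\,\beta(Z_t)-R_s\,\beta(Z_s)|\ge|R_t-R_s|+\delta\,|\beta(Z_t)-\beta(Z_s)|
\qquad\text{a.e.}
\]
Summing \eqref{variation} over the intervals $[t_i,t_{i+1}]$, and recalling that
$Z_0$ is the identity, we get
\[
V_n+\delta\,\|\beta(Z_T)-\beta\|_{L^1}\le m(0,T).
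\]
By \eqref{saturation}, $\beta(Z_T)=\beta$ almost everywhere. Countably many such
$\beta$ separate the points of $\T^N$, so $Z_T(x)=x$ for almost every $x$. By (ii)
and (iii), $X_T=Y_T\circ Z_T=Y_T$ almost everywhere. We conclude as in
Section~\ref{sec:1}, using rational times, continuity and time reversal. \qed

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti, Rank one property for derivatives of functions with
bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 239--274.

\bibitem{Amb} L.~Ambrosio, Transport equation and Cauchy problem for $BV$ vector
fields, \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{Amb08} L.~Ambrosio, Transport equation and Cauchy problem for non-smooth
vector fields, in \emph{Calculus of Variations and Nonlinear Partial Differential
Equations}, Lecture Notes in Math. 1927, Springer, 2008, 1--41.

\bibitem{ABRV} L.~Ambrosio, S.~Bianchini, F.~Renzi and F.~Vitillaro, Non-branching
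properties of Regular Lagrangian Flows and well posedness of the continuity
equation in the class of nonnegative solutions, arXiv:2610.17129.

\bibitem{ADM} L.~Ambrosio, C.~De~Lellis and J.~Mal\'y, On the chain rule for the
divergence of $BV$-like vector fields: applications, partial results, open
problems, in \emph{Perspectives in Nonlinear Partial Differential Equations},
Contemp. Math. 446, Amer. Math. Soc., 2007, 31--67.

\bibitem{BB} S.~Bianchini and P.~Bonicatto, A uniqueness result for the
decomposition of vector fields in $\R^d$, \emph{Invent. Math.} 220 (2020),
255--393.

\bibitem{Bou} F.~Bouchut, Renormalized solutions to the Vlasov equation with
coefficients of bounded variation, \emph{Arch. Ration. Mech. Anal.} 157 (2001),
75--90.

\bibitem{Cri} G.~Crippa, \emph{The Flow Associated to Weakly Differentiable Vector
Fields}, Edizioni della Normale, Pisa, 2009.

\bibitem{CDL} G.~Crippa and C.~De~Lellis, Estimates and regularity results for the
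DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{DRI} L.~De~Rosa and M.~Inversi, Dissipation in Onsager's critical classes
and energy conservation in $BV\cap L^\infty$ with and without boundary,
arXiv:2307.09189.

\bibitem{DPL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{HLB} M.~Hauray and C.~Le~Bris, A new proof of the uniqueness of the flow
for ordinary differential equations with $BV$ vector fields, \emph{Ann. Mat. Pura
Appl.} 190 (2011), 91--103; arXiv:1304.6526.

\bibitem{HLL} M.~Hauray, C.~Le~Bris and P.-L.~Lions, Deux remarques sur les flots
g\'en\'eralis\'es d'\'equations diff\'erentielles ordinaires, \emph{C. R. Math.
Acad. Sci. Paris} 344 (2007), 759--764.

\bibitem{Ler} N.~Lerner, Transport equations with partially $BV$ velocities,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 3 (2004), 681--703.

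\bibitem{Lio} P.-L.~Lions, Sur les \'equations diff\'erentielles ordinaires et les
\'equations de transport, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998),
833--838.

\bibitem{Ngu} Q.-H.~Nguyen, Quantitative estimates for regular Lagrangian flows
with $BV$ vector fields, \emph{Comm. Pure Appl. Math.} 74 (2021), 1129--1192.

\bibitem{Rud} F.~Rudolph, Transport by rough vector fields, arXiv:2610.33993.

\end{thebibliography}

\end{document}
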